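\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Singular Toda systems]{Estimates for Toda systems with quantized singularities at critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Toda systems of arbitrary simple Lie type on a compact surface, with quantized singular sources. We prove that, under a sign condition on the curvature, bubbling solutions can approach a critical parameter from one side only. No assumption is made on the type of blowup, which may be simple or non-simple, partial or full. This gives a priori estimates at every critical parameter satisfying the condition and, in positive genus, existence of solutions.
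\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed, connected, oriented Riemannian surface with area $1$ and Gauss curvature $K$, and let $A=(a_{ij})$ be the Cartan matrix of a simple Lie algebra of rank $n$. The subject of this article is the Toda system
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=4\pi\sum_{p\in P}\gamma_{i,p}(\delta_p-1),\quad i=1,\dots,n.
\end{equation}
Here the $h_i$ are smooth and positive, $\rho_i>0$, and $P$ is a finite, possibly empty, set. The sources are quantized, which means that the $\gamma_{i,p}$ are non-negative integers. For $n=1$ we have $A=(2)$, and (\ref{toda}) is the singular Liouville equation in mean field form.

Let $G$ be the Green's function, $-\Delta G(\cdot,p)=\delta_p-1$, with mean zero. We remove the sources by setting
$$w_i=u_i+4\pi\sum_p\gamma_{i,p}G(\cdot,p),\qquad \tilde h_i=h_ie^{-4\pi\sum_p\gamma_{i,p}G(\cdot,p)},$$
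and we normalize $\int_Mw_i=0$. We consider solutions $w^k$ with smooth data $(h^k,\rho^k)$ such that
\begin{equation}\label{data}
h_i^k\to h_i>0\ \mbox{ in }C^2(M),\qquad \rho_i^k\to\rho_i>0,
\end{equation}
and call them bubbling solutions if $\|w^k\|_{L^\infty(M)}\to\infty$. This can happen only when $\rho$ is \emph{critical}, that is, when
$$I(\rho)=\{i:\ \rho_i\in4\pi\mathbb N\}$$
is not empty. Our results are stated in terms of the functions
\begin{equation}\label{kappa}
\kappa_i=\Delta\log h_i-2K+\sum_ja_{ij}\rho_j-4\pi\sum_p\gamma_{i,p}.
\end{equation}
Let $\alpha_i$ and $H_j$ be simple roots and coroots with $\alpha_i(H_j)=a_{ij}$. For $\beta=\sum n_j\alpha_j$ put $\kappa_\beta=\sum n_j\kappa_j$, and say that $\beta$ contains $\alpha_i$ if $n_i>0$. For $SU(n+1)$ the positive roots containing $\alpha_i$ give the sums $\kappa_a+\dots+\kappa_b$ with $a\le i\le b$. The main result is

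\begin{thm}\label{thm1}
Suppose that for each $i\in I(\rho)$ there is a sign $\varepsilon_i=\pm1$ such that
\begin{equation}\label{root}
\varepsilon_i\kappa_\alpha>0\ \mbox{ on }M\quad\mbox{for every positive root $\alpha$ containing $\alpha_i$}.
\end{equation}
If $w^k$ are bubbling solutions and (\ref{data}) holds, then along a subsequence
\begin{equation}\label{side}
\varepsilon_i(\rho_i^k-\rho_i)>0\quad\mbox{for some } i\in I(\rho).
\end{equation}
\end{thm}

Condition (\ref{root}) holds, for instance, if the $\kappa_i$ are all positive or all negative. For $SU(3)$ much less is needed.

\begin{thm}\label{thm2}
Let $A$ be the Cartan matrix of $SU(3)$. Suppose that for each $i\in I(\rho)$ the function $\kappa_i$ has no zero, and let $\varepsilon_i$ be its sign. If $I(\rho)=\{1,2\}$ and $\varepsilon_1\ne\varepsilon_2$, suppose also that $\kappa_1+\kappa_2$ does not take both signs on the finite set $P$. Then the conclusion of Theorem \ref{thm1} holds.
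\end{thm}

The last hypothesis is automatic if there is at most one source. Both theorems give estimates at the critical parameter itself.

\begin{thm}\label{thm3}
Let $(h,\rho)$ satisfy the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}. Then the set of solutions $w$ is compact in $C^2(M)$. Its Leray--Schauder degree equals the degree at the non-critical parameter obtained by replacing $\rho_i$ with $\rho_i-s\varepsilon_i$ for $i\in I(\rho)$, where $s>0$ is small. If $M$ has positive genus, then (\ref{toda}) has a solution.
\end{thm}

For example, let $M$ have positive genus and constant curvature, and let the $h_i$ be constant. Then the $SU(3)$ system with any quantized sources is solvable for all $\rho$, except possibly at the points of $(4\pi\mathbb N)^2$ on the two lines $\kappa_1=0$ and $\kappa_2=0$. The hypotheses on $\kappa$ cannot be dropped, even for $n=1$. On a rectangular torus the equation $\Delta u+e^u=8\pi\delta_0$, for which $\kappa_1\equiv0$, has no solution \cite{lin-wang}.

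For a single equation, the sign of $\rho^k-\rho$ was found by Chen and Lin \cite{chen-lin-1}, who later treated non-quantized sources \cite{chen-lin-2}. At a quantized source the blowup may be non-simple: several bubbles collide and the spherical Harnack inequality fails \cite{kuo-lin,bar-tar}. That case is due to Kuo and Lin \cite{kuo-lin}. All these proofs rest on precise expansions of the bubbles.

In a Toda system a bubble of one component acts as a quantized source for its neighbors, so non-simple blowup has to be considered even if $P=\emptyset$. This was a main motivation for Wei and Zhang \cite{wei-zhang-1,wei-zhang-2}, who sought vanishing conditions on the coefficients that would exclude it. For non-critical $\rho$, a priori estimates were obtained in \cite{jlw,lwyz,lyz}, and existence in positive genus for rank two in \cite{bjmr,battaglia}. At critical parameters, the results I know of concern rank two and special situations:
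\begin{itemize}
\item the first critical value $4\pi$ \cite{jlw,li-li,llwy};
\item fully bubbling solutions \cite{lwz};
\item the possible bubbling profiles when one parameter is critical \cite{wwz}.
\end{itemize}
Theorems \ref{thm1} and \ref{thm2} apply to all critical values and all profiles. We do not exclude non-simple blowup, and we use none of the vanishing theorems.

The proof does not expand the bubbles. A solution defines a unitary connection whose curvature is given by the $\kappa_i$, and is therefore bounded however the solution blows up. We compare the highest weight vector with a section that is parallel along horizontal lines. Stokes' theorem expresses the local mass as a multiple of $4\pi$, plus a curvature integral of definite sign, plus a boundary term. For a suitable component the curvature integral dominates. The connection is the classical zero curvature representation of the Toda system, used for instance in \cite{jost-wang}, and the identity is a relative of the Chern--Weil formula for subbundles used in \cite{uy}. Whether the theorems hold for non-integer $\gamma_{i,p}>0$ is left open.

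Section two introduces the connection and collects the facts about local masses. Section three proves the formula for the local mass, and section four adds a bound special to $SU(3)$. Theorems \ref{thm1} and \ref{thm2} are proved in section five, and Theorem \ref{thm3} in section six.

\medskip

{\bf Notation:} $B(x,r)$ is a disk, $Q_\tau=(-\tau,\tau)^2$, and $\ii=\sqrt{-1}$. Positive constants $c,C$ are independent of $k$ and $\tau$, while $C_\tau$ may depend on $\tau$. We pass to subsequences freely and often omit $k$. We fix $d_i>0$ such that $(d_ia_{ij})$ is symmetric; this matrix is positive definite.

\section{Preliminary discussions}

Let $w^k$ be bubbling solutions and set
$$t_j^k=\rho_j^k\Big/\int_M\tilde h_j^ke^{w_j^k},\qquad \mu_j^k=t_j^k\tilde h_j^ke^{w_j^k}dA.$$
Then $w_i^k=\sum_ja_{ij}\int G(\cdot,y)\,d\mu_j^k(y)$, and $t_j^k\le C$ by Jensen's inequality. We may assume $t_j^k\to t_j\ge0$ and $\mu_j^k\rightharpoonup\mu_j$.

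By the Brezis--Merle inequality \cite{brezis-merle}, the exponential of the logarithmic potential of a function with sufficiently small $L^1$ norm is locally bounded in $L^q$, for any given $q<\infty$. Hence $w^k$ is bounded near every point where all the $\mu_j$ have small mass. So the set $S$ of atoms of $\sum\mu_j$ is finite and non-empty, and $w^k$ converges in $C^1_{loc}(M\setminus S)$.

Around each $p\in S$ take an isothermal coordinate $z=x_1+\ii x_2$ with $dA=e^\phi dx$ and $\phi(0)=0$. Fix $Q=Q_r$ so small that the squares $\overline{Q_{2r}}$ are disjoint and meet $S\cup P$ only at their centers. Write $\mu_j^k=e^{U_j}dx$ and $\gamma_j=\gamma_{j,p}$, with $\gamma_j=0$ if $p\notin P$. In these coordinates
\begin{equation}\label{local}
\Delta U_j+\sum_la_{jl}e^{U_l}=\kappa_j^k+4\pi\gamma_j\delta_0,\qquad \kappa_j^k\to e^\phi\kappa_j\ \mbox{ uniformly}.
\end{equation}
The Green's representation gives, for $x\in\overline Q$,
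\begin{equation}\label{grad}
\nabla U_j(x)=2\gamma_j\frac{x}{|x|^2}-\frac1{2\pi}\sum_la_{jl}\int_{Q_{2r}}\frac{x-y}{|x-y|^2}e^{U_l(y)}dy+O(1).
\end{equation}

We now define the connection. Fix an index $i$. Let $\mathbb V$ be the irreducible module with highest weight $\omega_i$, where $\omega_i(H_j)=\delta_{ij}$. It has a Hermitian product, linear in the first argument, for which the Chevalley generators satisfy $E_j^*=F_j$ and $H_j^*=H_j$. A unit highest weight vector $e$ satisfies
$$E_je=0\ \mbox{ for all } j,\qquad F_je=0\ \mbox{ for } j\ne i,\qquad |F_ie|=1.$$
By the Poincar\'e--Birkhoff--Witt theorem, $\mathbb V$ is generated from $e$ by the root vectors of the roots $-\alpha$ with $\alpha$ containing $\alpha_i$. Thus
\begin{equation}\label{weights}
\mbox{every weight is $\omega_i-\beta$, with $\beta$ a sum of positive roots containing $\alpha_i$.}
\end{equation}

The functions $\hat U_j=U_j-2\gamma_j\log|z|$ and $q_j=z^{\gamma_j}e^{\hat U_j/2}$ are smooth, because $\gamma_j$ is a non-negative integer, and $|q_j|^2=e^{U_j}$. Choose a real solution of $2\Delta\vartheta=-e^{U_i}$. Let $T$ and $\cR$ act on the weight space of $\omega_i-\sum n_j\alpha_j$ as multiplication by
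$$\vartheta-\frac12\sum n_j\hat U_j\qquad\mbox{and}\qquad\sum n_j\kappa_j^k,$$
respectively. Define a unitary connection on $\overline Q\times\mathbb V$ by
$$\D_z=\partial_z-T_z+\frac12\sum q_jF_j,\qquad \D_{\bar z}=\partial_{\bar z}+T_{\bar z}-\frac12\sum\bar q_jE_j .$$
Since $[T,F_j]=-\frac12\hat U_jF_j$ and $\partial_{\bar z}q_j=\frac12q_j\partial_{\bar z}\hat U_j$, the $F_j$ terms of the curvature cancel. So do their adjoints. By (\ref{local}), what remains is
$$[\D_z,\D_{\bar z}]=\frac14\Big(2\Delta T+\sum_le^{U_l}H_l\Big)=-\frac14\cR.$$
In real coordinates,
\begin{equation}\label{curv}
[\D_1,\D_2]=\frac{\ii}2\cR,\qquad |\cR|\le C,\qquad \cR e=0.
\end{equation}
The constant section $e$ satisfies
\begin{equation}\label{De}
\D e=\ii\xi\,e+b,\qquad b=\frac12q_iF_ie\,dz\perp e,\qquad d\xi=\frac12e^{U_i}dx,
\end{equation}
where $\xi=\vartheta_{x_2}dx_1-\vartheta_{x_1}dx_2$. Note that $|b|\le Ce^{U_i/2}$.

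The quantization of local masses and the Pohozaev identity are familiar (see \cite{jlw,lwyz,lyz}). We prove them in the form needed here.

\begin{lem}\label{mass}
Let $x_k\to0$, $L_k\to\infty$ and $L_kr_k\to0$. Suppose that each $e^{U_j}$ has mass $o(1)$ in $B(x_k,L_kr_k)\setminus B(x_k,r_k/L_k)$ and mass $4\pi m_j+o(1)$ in $B(x_k,r_k)$. Suppose that either $x_k=0$ or $|x_k|\ge L_kr_k$, and put $\gamma^*=\gamma$ or $\gamma^*=0$ accordingly. Then the $m_j$ are integers and
\begin{equation}\label{poho}
\sum_{i,j}d_ia_{ij}m_im_j=2\sum_id_i(1+\gamma_i^*)m_i.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{mass}:}
Fix $i$. By the Cauchy--Schwarz inequality there is a circle with center $x_k$ and radius in $(r_k,2r_k)$ on which $\oint e^{U_i/2}\to0$. By (\ref{De}), parallel transport around it sends $e$ to $\exp(-\ii\oint\xi)e+o(1)$, and $\oint\xi\to2\pi m_i$. By (\ref{curv}) this transport is $\mathrm{Id}+O(r_k^2)$. Hence $m_i\in\mathbb Z$.

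Next let $X=(x-x_k)\chi(|x-x_k|/r_k)$, where $\chi$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$$\int e^{U_i}X\cdot\nabla U_i=-\int e^{U_i}\,\mathrm{div}X\to-8\pi m_i.$$
Insert (\ref{grad}) on the left, multiply by $d_i$ and sum. The source term tends to $8\pi\sum d_i\gamma_i^*m_i$. After symmetrization the integral term is
$$-\frac1{4\pi}\sum d_ia_{ij}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}e^{U_i(x)}e^{U_j(y)}dxdy.$$
The kernel is bounded. It equals $1$ if both points lie in $B(x_k,r_k/L_k)$, and it is $o(1)$ if one lies there and the other outside $B(x_k,L_kr_k)$. It vanishes if both lie outside the larger disk. So this term tends to $-4\pi\sum d_ia_{ij}m_im_j$, and (\ref{poho}) follows. $\Box$

\begin{lem}\label{isolated}
Let $J\subset\{1,\dots,n\}$ and $\nu_j\in\mathbb Z$. Suppose that, near $0$, the functions $V_j$ and $e^{V_j}$ are integrable and
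$$\Delta V_j+\sum_{l\in J}a_{jl}e^{V_l}-4\pi\nu_j\delta_0\in L^\infty,\qquad j\in J.$$
Then $\nu_j\ge0$ and $V_j-2\nu_j\log|x|$ is bounded near $0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{isolated}:}
The mean of $V_j$ on $|x|=s$ is $(2\nu_j+o(1))\log s$, so $\nu_j\ge-1$ by Jensen's inequality. By the Brezis--Merle inequality, $|x|^{-2\nu_j}e^{V_j}$ is locally in every $L^q$, $q<\infty$.

Suppose $J'=\{j:\nu_j=-1\}$ is not empty. The inverse of the Cartan matrix $(a_{jl})_{j,l\in J'}$ has non-negative entries and positive diagonal. Thus there are $c_j>0$ with $\sum_{j\in J'}c_ja_{jl}=1$ for $l\in J'$. The function $W=\sum_{J'}c_j(V_j+2\log|x|)$ satisfies $-\Delta W\ge g$ with $g\in L^2$, so it is bounded below near $0$. Then $\sum_{J'}e^{V_j}\ge c|x|^{-2}$, which is not integrable.

Hence all $\nu_j\ge0$, all $e^{V_j}$ are in $L^2$, and the bound follows. $\Box$

\medskip

For $p\in S$ put
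$$m_j(p)=\frac{\mu_j(\{p\})}{4\pi},\qquad \nu_j(p)=\gamma_j-\sum_la_{jl}m_l(p).$$
Lemma \ref{mass} applies to $m_j(p)$, with $x_k=0$ and with $r_k\to0$, $L_k\to\infty$ slowly. We say that the $i$-th component has \emph{fast decay} at $p$ if $\nu_i(p)\le-2$.

\begin{prop}\label{structure}
For each $p\in S$ and each $j$,
\begin{equation}\label{limit}
U_j-\log t_j^k\to V_j\ \mbox{ in }C^1_{loc}(\overline Q\setminus\{0\}),\qquad V_j=2\nu_j(p)\log|x|+O(1).
\end{equation}
At least one component has fast decay at $p$. If the $i$-th component does, then $t_i=0$ and $\rho_i=4\pi\sum_{q\in S}m_i(q)$, so $i\in I(\rho)$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{structure}:}
The convergence follows from that of $w^k$, and
$$\Delta V_j+\sum_la_{jl}t_le^{V_l}=e^\phi\kappa_j+4\pi\nu_j(p)\delta_0.$$
Apply Lemma \ref{isolated} to the functions $V_j+\log t_j$ with $t_j>0$. It shows that $\nu_j(p)\ge0$ whenever $t_j>0$, and that all the $t_le^{V_l}$ are bounded. This gives (\ref{limit}) for every $j$. By (\ref{poho}),
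$$\sum_id_im_i(p)(\nu_i(p)+1)=-\sum_id_im_i(p)(\gamma_i+1)<0,$$
so some integer $\nu_i(p)$ is at most $-2$. For such $i$ we must have $t_i=0$, and then $\mu_i$ is supported on $S$. $\Box$

\section{Approximating bubbling solutions by parallel sections}

Fix an index $i$ with $t_i=0$ and a point $p\in S$, and write $t=t_i^k$. Fast decay at $p$ is not assumed. By (\ref{limit}),
\begin{equation}\label{away}
e^{U_i}\le C_\tau t\quad\mbox{in }\overline Q\setminus Q_\tau.
\end{equation}

We define a unit section $s$ on $\overline Q$ as follows. On the left side of $Q$, let $s$ be a unit multiple of $e$ with $\langle\D_2s,e\rangle=0$. Then $|\D_2s|\le C\sqrt t$ on that side, by (\ref{De}). Extend $s$ by $\D_1s=0$, and write
$$s=\varphi e+s^\perp,\quad s^\perp\perp e,\qquad f=|s^\perp|,\qquad \sigma^2=\int_Qf^2 .$$
Let $\cR_p$ be the constant operator acting on the weight space of $\omega_i-\beta$ by $\kappa_\beta(p)$. The main result of this section is

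\begin{prop}\label{key}
We have $\sigma\to0$. Moreover:

(a) If the $i$-th component has fast decay at $p$, then $\sigma^2/t\to\infty$.

(b) Let $\Lambda=\Lambda_k\to0$ satisfy $\Lambda\ge\sigma$ and $\Lambda^2/t\to\infty$. Then $\|\D s\|_{L^2(Q)}=o(\Lambda)$, $f=o(\Lambda)$ locally uniformly in $\overline Q\setminus\{0\}$, and
\begin{equation}\label{formula}
\int_Qe^{U_i}=4\pi m_i(p)+\int_Q\langle\cR_ps,s\rangle+o(\Lambda^2).
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{key}:}

\noindent{\bf Step one: $s$ is almost parallel.}
By (\ref{curv}), $\D_1\D_2s=\frac\ii2\cR s^\perp$. Hence
\begin{equation}\label{D2s}
|\D_2s(x)|\le C\sqrt t+C\,\Xi(x_2),\qquad \Xi(x_2)=\int_{-r}^rf(y,x_2)\,dy.
\end{equation}
In particular $|\D s|\le C$. By (\ref{De}),
\begin{equation}\label{df}
|\partial_1f|\le Ce^{U_i/2},\qquad|\partial_2f|\le Ce^{U_i/2}+|\D_2s|.
\end{equation}

Let $x\in\overline Q\setminus Q_\tau$. Recall that $f=0$ on the left side. If the horizontal segment from that side to $x$ misses $Q_\tau$, then $f(x)\le C_\tau\sqrt t$ by (\ref{away}) and (\ref{df}). Otherwise $x$ lies to the right of $Q_\tau$. Integrating vertically from the line $x_2=-\tau$, we get
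$$f(x)\le C_\tau\sqrt t+C\int_{-\tau}^\tau\Xi\le C_\tau\sqrt t+C\sqrt\tau\,\sigma.$$
Thus in both cases
\begin{equation}\label{faway}
f\le\epsilon_\tau:=C_\tau\sqrt t+C\sqrt\tau\,\sigma\quad\mbox{in }\overline Q\setminus Q_\tau.
\end{equation}
It follows that $\Xi(x_2)\le C\epsilon_\tau+\sqrt{2\tau}\,\|f(\cdot,x_2)\|_{L^2}$. By (\ref{D2s}),
\begin{equation}\label{Ds}
\int_{-r}^r\sup_{x_1}|\D s(x_1,x_2)|^2dx_2\le C\epsilon_\tau^2.
\end{equation}

Since $f\le1$, (\ref{faway}) gives $\limsup\sigma^2\le C\tau$ for every $\tau$. So $\sigma\to0$, and $f\to0$ locally uniformly in $\overline Q\setminus\{0\}$. For $\Lambda$ as in (b) we have $\limsup\epsilon_\tau/\Lambda\le C\sqrt\tau$. Letting $\tau\to0$ in (\ref{faway}) and (\ref{Ds}) proves the first two assertions of (b).

\medskip

\noindent{\bf Step two: the formula for the mass.}
Define a real one-form $\eta$ by $\langle\D s,s\rangle=\ii\eta$. Since $\D_1s=0$, (\ref{curv}) gives $d\eta=\frac12\langle\cR s,s\rangle dx$. Where $\varphi\ne0$, put $\theta=d\arg\varphi+\xi-\eta$. Then
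\begin{equation}\label{dtheta}
d\theta=\frac12\big(e^{U_i}-\langle\cR s,s\rangle\big)dx.
\end{equation}
Differentiating $\varphi=\langle s,e\rangle$ gives
\begin{equation}\label{dphi}
d\varphi=\langle\D s,e\rangle-\ii\xi\varphi+\langle s^\perp,b\rangle.
\end{equation}
Multiply by $\bar\varphi$, use $\bar\varphi\langle\D s,e\rangle=\ii\eta-\langle\D s,s^\perp\rangle$, and take imaginary parts. We obtain
$$|\varphi|^2\theta=f^2\eta-\mathrm{Im}\langle\D s,s^\perp\rangle+\mathrm{Im}\big(\bar\varphi\langle s^\perp,b\rangle\big).$$
Therefore
\begin{equation}\label{theta}
|\theta|\le Cf\big(|\D s|+e^{U_i/2}\big)\quad\mbox{where } f\le1/2.
\end{equation}

For large $k$ this applies on $\partial Q$. By (\ref{away}), (\ref{faway}), (\ref{Ds}) and $\D_1s=0$, we get $\oint_{\partial Q}\theta=O(\epsilon_\tau^2)$. The forms $\xi$ and $\eta$ are smooth in $\overline Q$, so Stokes' theorem gives
$$\int_Qe^{U_i}=4\pi m^k+\int_Q\langle\cR s,s\rangle+O(\epsilon_\tau^2),$$
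where $-m^k\in\mathbb Z$ is the winding number of $\varphi$ on $\partial Q$. The left side tends to $4\pi m_i(p)$ and the last two terms tend to $0$. Hence $m^k=m_i(p)$ for large $k$.

Finally, $\langle(\cR-\cR_p)s,s\rangle$ is bounded by $|\cR-\cR_p|f^2$. Here $|\cR-\cR_p|$ is small near $0$, and $f=o(\Lambda)$ elsewhere. This proves (\ref{formula}).

\medskip

\noindent{\bf Step three: proof of (a).}
Let $\chi$ be a $1$-Lipschitz function with compact support in $Q$, and suppose $f\le1/2$ on its support. Multiply (\ref{dtheta}) by $\chi^2$, integrate by parts and use (\ref{theta}):
$$\int\chi^2e^{U_i}\le C\sigma^2+C\int|\chi|f\big(|\D s|+e^{U_i/2}\big).$$
By the Cauchy--Schwarz inequality, and by (\ref{Ds}) with a fixed $\tau$, the left side is at most $C(\sigma^2+t)$. Take for $\chi$ the distance to the complement of an annulus. We conclude that
\begin{equation}\label{cacc}
\int_{\varrho<|x-x_0|<\varrho'}|x-x_0|^2e^{U_i}\le C(\sigma^2+t)
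\end{equation}
whenever $\{\varrho/2\le|x-x_0|\le2\varrho'\}$ lies in $Q$ and $f\le1/2$ on it. The constant does not depend on $x_0$, $\varrho$ or $\varrho'$.

Apply this with $x_0=0$ and $\varrho'=r/4$. If $\nu_i(p)\le-2$, then (\ref{limit}) gives
$$C\Big(1+\liminf_{k\to\infty}\frac{\sigma^2}t\Big)\ge\int_{\varrho<|x|<r/4}|x|^2e^{V_i}\ge c\log\frac r{4\varrho}$$
for every small $\varrho$. Proposition \ref{key} is established. $\Box$

\section{A crucial bound for the $SU(3)$ system}

In this section $A$ is the Cartan matrix of $SU(3)$ and $\{i,j\}=\{1,2\}$. We keep the notation of section three, with $\Lambda$ as in Proposition \ref{key}(b). The module $\mathbb V$ has the orthonormal basis $e$, $e'=F_ie$, $e''=F_jF_ie$. Put $\psi'=\langle s,e'\rangle$ and $\psi=\langle s,e''\rangle$. Then $f^2=|\psi'|^2+|\psi|^2$ and
\begin{equation}\label{R3}
\langle\cR_ps,s\rangle=\kappa_i(p)|\psi'|^2+(\kappa_1+\kappa_2)(p)|\psi|^2.
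\end{equation}
Call $p$ \emph{exceptional} if $p\in P$ and both components have fast decay at $p$.

\begin{prop}\label{su3}
We always have $\|\psi\|_{L^2(Q)}\le C\|\psi'\|_{L^2(Q)}+o(\Lambda)$. If $p$ is not exceptional, then $\|\psi\|_{L^2(Q)}=o(\Lambda)$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{su3}:}
The part of $\D e''$ orthogonal to $e''$ is $-\frac12\bar q_je'\,d\bar z$. Hence
\begin{equation}\label{dpsi}
\big|\nabla|\psi|\big|\le|\D s|+Ce^{U_j/2}|\psi'|.
\end{equation}
Let $g=\chi|\psi|$, where $\chi\in C_c^\infty(Q)$, $0\le\chi\le1$, and $\chi=1$ near $0$. By Proposition \ref{key}(b), both $\|f\|_{L^1(Q)}$ and $\|g-|\psi|\|_{L^2(Q)}$ are $o(\Lambda)$. Since $\int_Qe^{U_j}\le C$, (\ref{dpsi}) gives
$$\|\nabla g\|_{L^1}\le C\|\psi'\|_{L^2}+o(\Lambda)\le C\Lambda.$$
The first assertion now follows from the Sobolev inequality.

Suppose that $\|\psi\|_{L^2}\ge c\Lambda$ along a subsequence. We must show that $p$ is exceptional. We use the improved Sobolev inequality
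$$\|g\|_{L^2(\mathbb R^2)}^2\le C\|\nabla g\|_{L^1(\mathbb R^2)}\,\sup_{x,\ell}\frac1\ell\int_{B(x,\ell)}|g|.$$
This follows from \cite[Theorem 1]{ledoux} with exponents $1$ and $2$, since the supremum controls the norm $\sup_{\tau>0}\tau^{1/2}\|e^{\tau\Delta}g\|_{L^\infty}$ used there. It provides disks with
\begin{equation}\label{disk}
\int_{B(x_k,\ell_k)}g\ge c\Lambda\ell_k.
\end{equation}
Since $g\le1$, we have $\ell_k\ge c\Lambda$. Since $\|g\|_{L^1}=o(\Lambda)$, and $g=o(\Lambda)$ away from $0$, we have $\ell_k\to0$ and $x_k\to0$. If $|x_k|/\ell_k$ is bounded, we replace the disk by $B(0,|x_k|+\ell_k)$. So we may assume that either $x_k=0$ or $|x_k|/\ell_k\to\infty$. Put $\gamma^*=\gamma$ in the first case and $\gamma^*=0$ in the second.

Rescale by $x=x_k+\ell_ky$, and set
$$\tilde U_l(y)=U_l(x)+2\log\ell_k,\qquad \zeta(y)=\frac{\ell_k}\Lambda s^\perp(x),\qquad \tilde g(y)=\frac{\ell_k}\Lambda|\psi(x)|.$$
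Then
\begin{equation}\label{norms}
\tilde g\le|\zeta|,\qquad\|\zeta\|_{L^2}\le1,\qquad\int_{B(0,1)}\tilde g\ge c.
\end{equation}
The norm $\|\D s\|_{L^2}$ is scale invariant. So the rescaled derivative of $s$ tends to $0$ in $L^2$, even after multiplication by $\ell_k/\Lambda$.

By (\ref{grad}) and the Brezis--Merle inequality, there is a finite set $Z\ni0$ such that each $\tilde U_l$ either converges in $C^1_{loc}(\mathbb R^2\setminus Z)$ or tends to $-\infty$ locally uniformly in $\mathbb R^2\setminus Z$.

\medskip

\noindent{\bf Case one: $\tilde U_i\to-\infty$.}
The form $b$ has no $d\bar z$ part. So (\ref{De}) and (\ref{dphi}) give
$$|\D_{\bar z}s^\perp|\le|\D s|+Ce^{U_i/2}f.$$
Take a unitary frame that is parallel along the left side of $Q$ and along horizontal lines. By (\ref{curv}) the connection matrix in this frame is bounded, so it is $O(\ell_k)$ after rescaling. In this frame, $\partial_{\bar y}\zeta\to0$ in $L^2_{loc}(\mathbb R^2\setminus Z)$.

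Hence $\zeta$ is bounded in $H^1_{loc}(\mathbb R^2\setminus Z)$. By the $L^2$ bound in (\ref{norms}), it converges in $L^1_{loc}(\mathbb R^2)$. The limit is in $L^2(\mathbb R^2)$ and is holomorphic off $Z$, so it is zero. This contradicts (\ref{norms}).

\medskip

\noindent{\bf Case two: $\tilde U_j\to-\infty$.}
By (\ref{dpsi}), $\nabla\tilde g\to0$ in $L^2_{loc}(\mathbb R^2\setminus Z)$. So $\tilde g$ converges in $L^1_{loc}(\mathbb R^2)$ to a constant, which lies in $L^2(\mathbb R^2)$ and is therefore zero. Again (\ref{norms}) is contradicted.

\medskip

\noindent{\bf Case three: $\tilde U_l\to W_l$ for $l=1,2$.}
Let $\tilde\mu_l$ be the local weak limit of $e^{\tilde U_l}dy$, atoms included, and let $4\pi M_l>0$ be its total mass. Apply Lemma \ref{mass} with $r_k/\ell_k\to\infty$ and $L_k\to\infty$ slowly. It shows that the $M_l$ are integers and satisfy (\ref{poho}). By (\ref{grad}),
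$$W_l=\mathrm{const}+2\gamma_l^*\log|y|-\frac1{2\pi}\sum_ma_{lm}\int\log\frac{|y-y'|}{1+|y'|}\,d\tilde\mu_m(y').$$
Put $\nu_l^\infty=\gamma_l^*-\sum_ma_{lm}M_m$. The Kelvin transforms $W_l(x/|x|^2)-4\log|x|$ satisfy the hypotheses of Lemma \ref{isolated} with $\nu_l=-\nu_l^\infty-2$. Hence
\begin{equation}\label{infty}
\nu_l^\infty\le-2,\qquad W_l=2\nu_l^\infty\log|y|+O(1)\ \mbox{ at infinity},\qquad l=1,2.
\end{equation}

Suppose first that $\gamma^*=0$. Then (\ref{poho}) reads $\sum M_l(\nu_l^\infty+2)=0$, so $\nu_1^\infty=\nu_2^\infty=-2$. By (\ref{df}) and $|\D s|\le C$, the functions $f(x_k+\ell_ky)$ converge locally uniformly, outside a large disk, to a globally Lipschitz function. This function is in $L^2$ because $\sigma/\ell_k\le C$, so it tends to $0$ at infinity.

Thus there is $L$ such that, for every $L'>L$ and all large $k$, (\ref{cacc}) applies with $x_0=x_k$, $\varrho=L\ell_k$ and $\varrho'=L'\ell_k$. As $\sigma^2+t\le C\ell_k^2$, it yields
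$$\int_{L<|y|<L'}|y|^2e^{W_i}\le C,$$
with $C$ independent of $L'$. This is impossible, since $e^{W_i}\ge c|y|^{-4}$ at infinity.

Therefore $\gamma^*=\gamma\ne0$, and in particular $p\in P$. Both $m(p)$ and $M$ satisfy (\ref{poho}) with $\gamma^*=\gamma$, and $m'=m(p)-M$ has non-negative entries. Subtracting the two identities, we get
$$\sum_{l,m}a_{lm}m_l'm_m'-2\sum_l(\nu_l^\infty+1)m_l'=0.$$
By (\ref{infty}) and the positivity of $A$, this forces $m'=0$. Then $\nu_l(p)=\nu_l^\infty\le-2$ for $l=1,2$, so $p$ is exceptional. $\Box$

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $i$ be any index such that the $i$-th component has fast decay at some point of $S$. By Proposition \ref{structure} such an index exists, $t_i=0$, and $i\in I(\rho)$. Carry out the construction of section three at every $p\in S$. Denote the results by $s_p$, $\sigma_p$ and so on, and put
$$\Lambda^2=\sum_{p\in S}\sigma_p^2.$$
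By Proposition \ref{key}, $\Lambda\to0$ and $\Lambda^2/t_i^k\to\infty$. So Proposition \ref{key}(b) applies at every $p\in S$. Outside the squares, $\mu_i^k$ has mass $O(t_i^k)=o(\Lambda^2)$. Adding the formulas (\ref{formula}), we obtain
\begin{equation}\label{global}
\rho_i^k-\rho_i=\sum_{p\in S}\int_Q\langle\cR_ps_p,s_p\rangle+o(\Lambda^2).
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm1}:}
By (\ref{root}) and (\ref{weights}), $\varepsilon_i\cR_p$ is positive definite on $e^\perp$, and $\cR_pe=0$. Thus (\ref{global}) gives $\varepsilon_i(\rho_i^k-\rho_i)\ge c\Lambda^2>0$ for large $k$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}:}
At a point $p$ that is not exceptional, (\ref{R3}) and Proposition \ref{su3} give
\begin{equation}\label{nonex}
\int_Q\langle\cR_ps_p,s_p\rangle=\kappa_i(p)\sigma_p^2+o(\Lambda^2).
\end{equation}
If there is no exceptional point, (\ref{side}) follows from (\ref{global}).

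If there is an exceptional point, then $I(\rho)=\{1,2\}$ and either index may be used in (\ref{global}). By hypothesis we can choose $i$ so that $\varepsilon_i(\kappa_1+\kappa_2)\ge0$ on $P$. At an exceptional point, (\ref{R3}) and the first assertion of Proposition \ref{su3} then give
$$\varepsilon_i\int_Q\langle\cR_ps_p,s_p\rangle\ge|\kappa_i(p)|\,\|\psi_p'\|_{L^2}^2\ge c\sigma_p^2-o(\Lambda^2).$$
Together with (\ref{nonex}) and (\ref{global}), this proves (\ref{side}). $\Box$

\section{Proof of Theorem \ref{thm3}}

Let $\rho(s)$ be the parameter described in the theorem. For small $s>0$ it is not critical, so by Proposition \ref{structure} there is no blowup as the parameter tends to $\rho(s)$. Since $\varepsilon_i(\rho_i(s)-\rho_i)\le0$ for $i\in I(\rho)$, Theorems \ref{thm1} and \ref{thm2} exclude blowup as $s\to0$, and at $s=0$. Thus the solutions for all small $s\ge0$ are uniformly bounded. Elliptic estimates and the homotopy invariance of the degree give the first two assertions.

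The same bound shows that solutions for $\rho(s)$ converge, along a sequence $s\to0$, to a solution for $\rho$. It only remains to prove

\begin{prop}\label{noncrit}
If $M$ has positive genus and $I(\rho)=\emptyset$, then (\ref{toda}) has a solution.
\end{prop}

In rank two this is contained in \cite{bjmr,battaglia}. We adapt the use of disjoint curves from \cite{bjmr}, together with the vanishing moments of \cite{bar-mal}, the duality of \cite{sha-wol} and the deformation argument of \cite{lucia}.

\medskip

\noindent{\bf Proof of Proposition \ref{noncrit}:}
On the space of $v\in H^1(M;\mathbb R^n)$ with mean zero, put
$$\|v\|^2=\sum d_ia_{ij}\int_M\nabla v_i\cdot\nabla v_j,\qquad J(v)=\frac12\|v\|^2-\sum d_i\rho_i\log\int_M\tilde h_ie^{(Av)_i}.$$
By the Moser--Trudinger inequality, $\nabla J$ is the identity minus a compact map. If $\nabla J(v)+\epsilon v=0$, then $w=Av$ is a solution with parameter $\rho/(1+\epsilon)$.

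Choose integers $N_i\ge0$ with $4\pi N_i<\rho_i<4\pi(N_i+1)$. Since the genus is positive, there is an embedded annulus $S^1\times[0,1]$ in $M\setminus P$ whose projection to $S^1$ extends to a smooth map $\Theta:M\to S^1\subset\mathbb C$. Let $\pi_i$ be the probability density proportional to $\tilde h_ie^{(Av)_i}$, and define
$$\Phi(v)=\Big(\int_M\Theta^l\pi_i\Big)_{1\le i\le n,\ 1\le l\le N_i},\qquad\Sigma=\Phi^{-1}(0).$$

\noindent{\bf Step one: $J$ is bounded below on $\Sigma$.}
Since $\tilde h_i\le C$,
$$\log\int\tilde h_ie^{(Av)_i}\le\int(Av)_i\pi_i-\int\pi_i\log\pi_i+C.$$
The sum $\sum d_i\rho_i\int(Av)_i\pi_i$ is the scalar product of $v$ with the vector whose components are $\rho_i\int G(\cdot,y)\pi_i(y)$. Complete the square, and use $G\ge-C$ and $a_{ij}\le0$ for $i\ne j$. This gives
\begin{equation}\label{dual}
J(v)\ge\sum_id_i\rho_i\Big(\int\pi_i\log\pi_i-\rho_i\iint G(x,y)\pi_i(x)\pi_i(y)\Big)-C.
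\end{equation}

Let $v\in\Sigma$ and $y\in M$. The non-negative function
$$x\mapsto\frac1{N_i+1}\Big|\sum_{l=0}^{N_i}\big(\Theta(x)/\Theta(y)\big)^l\Big|^2$$
has integral $1$ against $\pi_i$, and equals $N_i+1$ at $y$. Hence
$$\int_{B(y,\tau)}\pi_i\le\frac1{N_i+1}+C\tau.$$
For $d(x,y)<\tau$, use the inequality $ab\le b\log^+b+e^a$ with $a=-(2-\tau)\log d(x,y)$ and $b=\pi_i(y)$. We obtain
$$2\pi(2-\tau)\iint G(x,y)\pi_i(x)\pi_i(y)\le\Big(\frac1{N_i+1}+C\tau\Big)\int\pi_i\log^+\pi_i+C_\tau.$$
Since $\rho_i<4\pi(N_i+1)$, a small $\tau$ shows that the right side of (\ref{dual}) is bounded below.

\medskip

\noindent{\bf Step two: test functions.}
We recall Carath\'eodory's theorem \cite{gren-sze}. The moments of orders $1,\dots,N$ of the probability measures on $S^1$ fill a convex body $\mathcal C_N\subset\mathbb C^N$ with $0$ in its interior. The moment map is a homeomorphism from the measures with at most $N$ atoms onto $\partial\mathcal C_N$.

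Take disjoint circles $\Gamma_i=S^1\times\{c_i\}$, and $r_0>0$ such that their $r_0$-neighborhoods are disjoint and lie in the annulus. Let $\mathcal C=\prod\mathcal C_{N_i}$, omitting the factors with $N_i=0$. For $a\in\mathcal C$, write $a_i$ as $\tau_i\in[0,1]$ times the moment vector of a measure $\mathfrak m_i$ on $\Gamma_i$ with at most $N_i$ atoms. For $\lambda$ large put $\lambda_i=\tau_i\lambda$ and
$$v_i(x)=\frac12\log\int\Big(\frac{1+\lambda_i^2r_0^2}{1+\lambda_i^2\min(d(x,y),r_0)^2}\Big)^2d\mathfrak m_i(y).$$
If $N_i=0$, put $\lambda_i=0$ and $v_i=0$. Subtracting the means defines a continuous map $\Psi$ from $\mathcal C$ to our space.

The $v_i$ are non-negative, with disjoint supports and bounded means, and
$$|\nabla v_i|\le\min\big(\lambda_i,\,2/d(x,\mathrm{supp}\,\mathfrak m_i)\big).$$
Therefore
$$\int|\nabla v_i|^2\le8\pi N_i\log(1+\lambda_i)+C,\qquad\int\tilde h_ie^{(Av)_i}\ge c(1+\lambda_i)^2,$$
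and so
$$J(\Psi(a))\le C-2\sum_id_i(\rho_i-4\pi N_i)\log(1+\lambda_i).$$
On $\partial\mathcal C$ some $\tau_i$ equals $1$. Thus $J\circ\Psi\to-\infty$ uniformly on $\partial\mathcal C$ as $\lambda\to\infty$.

Moreover, when $\tau_i=1$, the density $\pi_i$ converges weakly, uniformly in $a$, to the probability measure proportional to $\tilde h_i\mathfrak m_i$. The segment joining this measure to $\mathfrak m_i$ consists of measures with at most $N_i$ atoms, whose moments lie on $\partial\mathcal C_{N_i}$. So for large $\lambda$ the linear homotopy from $\Phi\circ\Psi$ to the identity has no zero on $\partial\mathcal C$. We fix $\lambda$ and a number $c_0$ such that
\begin{equation}\label{link}
\deg(\Phi\circ\Psi,\mathcal C,0)=1,\qquad\max_{\partial\mathcal C}J\circ\Psi\le c_0,\qquad c_0+1<\inf_\Sigma J.
\end{equation}
If all $N_i=0$, then $\mathcal C$ is a point and $\Sigma$ is the whole space.

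\medskip

\noindent{\bf Step three: deformation.}
Suppose there is no solution. By Proposition \ref{structure} there is $\epsilon_0>0$ such that $\nabla J(v)+\epsilon v\ne0$ for all $v$ and all $\epsilon\in[0,\epsilon_0]$. Put $J_1=J+\frac{\epsilon_0}2\|\cdot\|^2$ and
$$\mathcal A=\{J\ge c_0\}\cap\{J_1\le\max_{\mathcal C}J_1\circ\Psi\}.$$
This set is closed and bounded. By the compactness noted above, for $v\in\mathcal A$ the segment from $\nabla J(v)$ to $\nabla J_1(v)$ stays at distance at least $2c>0$ from the origin. The unit vector toward its nearest point has scalar product at least $2c$ with both endpoints.

A partition of unity gives a bounded, locally Lipschitz field $Y$ whose scalar products with $\nabla J$ and $\nabla J_1$ are non-negative everywhere and at least $c$ on $\mathcal A$. Multiply $Y$ by a cutoff function equal to $0$ on $\{J\le c_0\}$ and to $1$ on $\{J\ge c_0+1\}$.

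The flow of $-Y$ increases neither $J$ nor $J_1$. So a trajectory starting in $\Psi(\mathcal C)$ stays in $\mathcal A$ as long as $J\ge c_0$. After a fixed time, $\Psi(\mathcal C)$ has been moved into $\{J\le c_0+1\}$, which misses $\Sigma$, while $\Psi(\partial\mathcal C)$ has not moved. This contradicts (\ref{link}). Proposition \ref{noncrit} and Theorem \ref{thm3} are established. $\Box$

\begin{thebibliography}{99}

\bibitem{bar-mal} D. Bartolucci and A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, Comm. Math. Phys. 322 (2013).

\bibitem{bar-tar} D. Bartolucci and G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications, J. Differential Equations 262 (2017).

\bibitem{battaglia} L. Battaglia, $B_2$ and $G_2$ Toda systems on compact surfaces: a variational approach, J. Math. Phys. 58 (2017).

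\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz, A general existence result for the Toda system on compact surfaces, Adv. Math. 285 (2015).

\bibitem{brezis-merle} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).

\bibitem{chen-lin-1} C.-C. Chen and C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002).

\bibitem{chen-lin-2} C.-C. Chen and C.-S. Lin, Mean field equations of Liouville type with singular data: sharper estimates, Discrete Contin. Dyn. Syst. 28 (2010).

\bibitem{gren-sze} U. Grenander and G. Szeg\H{o}, Toeplitz Forms and Their Applications, University of California Press, 1958.

\bibitem{jlw} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda system II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006).

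\bibitem{jost-wang} J. Jost and G. Wang, Classification of solutions of a Toda system in $\mathbb R^2$, Int. Math. Res. Not. (2002).

\bibitem{kuo-lin} T.-J. Kuo and C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, J. Differential Geom. 103 (2016).

\bibitem{ledoux} M. Ledoux, On improved Sobolev embedding theorems, Math. Res. Lett. 10 (2003).

\bibitem{llwy} Y. Lee, C.-S. Lin, J. Wei and W. Yang, Degree counting and shadow system for Toda system of rank two: one bubbling, J. Differential Equations 264 (2018).

\bibitem{li-li} J. Li and Y. Li, Solutions for Toda systems on Riemann surfaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005).

\bibitem{lin-wang} C.-S. Lin and C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, Ann. of Math. 172 (2010).

\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang and L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018).

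\bibitem{lwz} C.-S. Lin, J. Wei and C. Zhao, Sharp estimates for fully bubbling solutions of a $SU(3)$ Toda system, Geom. Funct. Anal. 22 (2012).

\bibitem{lyz} C.-S. Lin, W. Yang and X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$, J. Differential Geom. 114 (2020).

\bibitem{lucia} M. Lucia, A deformation lemma with an application to a mean field equation, Topol. Methods Nonlinear Anal. 30 (2007).

\bibitem{sha-wol} I. Shafrir and G. Wolansky, Moser--Trudinger and logarithmic HLS inequalities for systems, J. Eur. Math. Soc. 7 (2005).

\bibitem{uy} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure Appl. Math. 39 (1986).

\bibitem{wwz} J. Wei, L. Wu and L. Zhang, Estimates of bubbling solutions of $SU(3)$ Toda systems at critical parameters, Part 2, J. Lond. Math. Soc. 107 (2023).

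\bibitem{wei-zhang-1} J. Wei and L. Zhang, Vanishing estimates for Liouville equation with quantized singularities, arXiv:2104.04988.

\bibitem{wei-zhang-2} J. Wei and L. Zhang, Laplacian vanishing theorem for quantized singular Liouville equation, arXiv:2202.10825.

\end{thebibliography}

\end{document}
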